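\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
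\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Commuting matrices and unstable vector bundles]
{Unstable vector bundles in the homology of spaces of commuting unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the mod-$p$ homology of the spaces $\Hom(\Z^n,U(m))$ classifies the indecomposable $p$-adic vector bundles over the $n$-torus. Non-trivial indecomposable bundles of rank $j$ give linearly independent relative cohomology classes in degree $2jm$ for large $m$, and the set of indecomposable bundles can be read off from a relative equivariant Pontryagin ring. With their $SL_n(\Z)$-actions, these rings determine the orders of the homotopy groups of $S^3$. Both results come from a duality which expresses the higher-order stable homology of commuting matrices, of every order, through spaces of maps into $BU(j)$. We also compute the equivariant mod-$p$ homology of the compactified variety of commuting $n$-tuples in $\uf_m$ for all $n$, $m$ and $p$.
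\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Segal \cite{Segal} proved that commuting matrices of unbounded size model connective $K$-homology. For the space $\Hom(\Z^n,U(m))$ of commuting $n$-tuples in $U(m)$ his theorem reads
\[
\colim_m \Hom(\Z^n,U(m))\simeq \Omega^\infty(ku\wedge T^n)\,,
\]
where $T^n=\Hom(\Z^n,S^1)$ is the torus of characters. In low degrees the homology of $\Hom(\Z^n,U(m))$ is therefore governed by $K$-theory. We show that in higher degrees it records the \emph{unstable} vector bundles over $T^n$, those of rank $j$ appearing in degree $2jm$. In particular, it contains the homotopy groups of $S^3$.

Fix a prime $p$ and take all (co)homology with coefficients in $\F_p$. The torus may be replaced by any finite connected based complex $X$. Let $Y_m(X)$ be the space of unital $*$-homomorphisms $C(X)\to \textnormal{Mat}_m(\C)$. Its points are the orthogonal decompositions $\C^m=\bigoplus_{x\in X}V_x$, and
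\[
Y_m(T^n)=\Hom(\Z^n,U(m))\,.
\]
Labelling the last coordinate axis by the basepoint $*$ embeds $Y_{m-1}(X)$ in $Y_m(X)$. A complex vector bundle $\xi$ of rank $j\geq 1$ over $X$ gives a bundle $\xi^\sharp$ over $Y_m(X)$ with fibres $\bigoplus_x V_x\otimes \xi_x$. Over $Y_{m-1}(X)$ it has the trivial summand $\xi_*$, so there is a relative Euler class
\[
\theta_m(\xi)\in H^{2jm}(Y_m(X),Y_{m-1}(X))\,.
\]
This class is defined more generally for \emph{$p$-adic bundles}, by which we mean the elements of the profinite set $\Vect_j(X)=[X,BU(j)^\wedge_p]$. A $p$-adic bundle is \emph{indecomposable} if it is not the direct sum of two $p$-adic bundles of positive rank.

\begin{thmintro}\label{thm:detect}
Let $\xi_1,\dots,\xi_r\in\Vect_j(X)$ be distinct, non-trivial and indecomposable. For all sufficiently large $m$ the classes $\theta_m(\xi_1),\dots,\theta_m(\xi_r)$ are linearly independent in $H^{2jm}(Y_m(X),Y_{m-1}(X))$.
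\end{thmintro}

There is no restriction on the rank or on the dimension of $X$, and the bundles may all be stably trivial. The next theorem is a converse, which recovers the set of indecomposable bundles from homology. Block sum makes
\[
\cR(X)=\bigoplus_{m\geq 0}H_*\bigl(Y_m(X)_{hU(m)},\,Y_{m-1}(X)_{hU(m-1)}\bigr)
\]
a ring, bigraded by $m$ and by homological degree. The basepoint gives a map $BU(1)\to Y_1(X)_{hU(1)}$, and hence classes $b_i\in\cR(X)$ of bidegree $(1,2i)$. Let $\cI_j(X)$ be the set of idempotents of bidegree $(0,0)$ in $\cR(X)[b_j^{-1}]$ that are annihilated by a power of each of $b_1,\dots,b_{j-1}$. It is a Boolean ring, possibly without unit.

\begin{thmintro}\label{thm:ring}
For every $j\geq 1$, the Boolean ring $\cI_j(X)$ is naturally isomorphic to the ring of compact open subsets of the space of indecomposable $p$-adic bundles of rank $j$ over $X$.
\end{thmintro}

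For bundles of rank two over the torus these theorems give the following.

\begin{corintro}\label{cor:spheres}
Let $n\geq 5$ and let $\pi$ be the $p$-primary part of $\pi_{n-1}(S^3)$.
\begin{enumerate}[\rm(i)]
\item For all sufficiently large $m$, the non-zero elements of $\pi$ determine linearly independent classes in the cokernel of
\[
H^{4m+3}(\Hom(\Z^n,U(m+1)))\to H^{4m+3}(\Hom(\Z^n,U(m)))\,.
\]
\item The set $\pi$ is in bijection with the set of $SL_n(\Z)$-invariant homomorphisms of non-unital rings $\cI_2(T^n)\to\F_2$.
\end{enumerate}
\end{corintro}

We recall what is known about these spaces. Away from $m!$ their cohomology was determined by Baird \cite{Baird}. For $n\geq2$ there is torsion at every prime $p\leq m$, by work of Kishimoto--Takeda \cite{KT} and Gritschacher--Hone \cite{GH}, and the problem of computing it motivated the stable splitting of Adem, G\'omez and Gritschacher \cite{AGG}. Gritschacher proved integral homological stability \cite{G1} and determined the equivariant cohomology ring for $n=2$ \cite{G2}. Corollary \ref{cor:spheres} shows what stands in the way of an equally explicit answer for all $n$: the rings $\cR(T^n)$, with their $SL_n(\Z)$-actions, contain the orders of the homotopy groups of $S^3$. This does not exclude a formula for the Betti numbers alone. We do not compute those, and our proof gives no explicit bound on $m$ in Theorem \ref{thm:detect}.

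Behind both theorems is an extension of Segal's theorem to all slopes. Let $Z_{m,j}(X)$ be the space of decompositions $(V_x)\in Y_m(X)$ together with $j$ vectors in $V_*$. For the torus these are the commuting $n$-tuples with $j$ common fixed vectors. Adding a coordinate gives stabilisation maps of one-point compactifications $\Sigma^{2j}Z_{m-1,j}(X)^+\to Z_{m,j}(X)^+$. We have $Z_{m,0}(X)=Y_m(X)$, and on the level of chains $Z_{m,j+1}(X)^+$ is the cone of
\begin{equation}\label{eq:cone}
U(m)_+\wedge_{U(m-1)}\Sigma^{2j}Z_{m-1,j}(X)^+\to Z_{m,j}(X)^+\,.
\end{equation}
Thus each of these spaces measures the failure of stability for the preceding one. Their limiting homology is higher-order stable homology, in the spirit of \cite{GKRW,RW}.

\begin{thmintro}\label{thm:duality}
For every $j\geq0$ there is an isomorphism of graded rings
\[
\colim_m \tilde H_{*+2jm}(Z_{m,j}(X)^+)\cong
H_*(\Omega^\infty(ku\wedge X))\otimes H^{-*}_{\mathrm{cts}}(\Map_*(X,BU(j)^\wedge_p))\,.
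\]
\end{thmintro}

Here $H^*_{\mathrm{cts}}$ is continuous cohomology, recalled in Section \ref{sec:bundles}.

The filtration of $\Hom(\Z^n,U(m))$ studied in \cite{AGG} has subquotients induced from smash products of the spaces $C_l(\uf_r)^+$, where $C_l(\uf_r)$ is the variety of commuting $l$-tuples in the Lie algebra $\uf_r$. In the appendix we find a closed formula for the equivariant homology of all these subquotients. The complexity found above therefore lies in the way they are attached to one another. Let
\[
\sigma_n(s,t)=\sum_{m,d\geq0}\dim\tilde H_d((S^n)^{\wedge m}/\Sigma_m)\,s^mt^d\,,
\]
a series which is known explicitly \cite{Nakaoka,Milgram}.

\begin{thmintro}\label{thm:strata}
For every $n\geq 1$,
\[
\sum_{m,d\geq 0}\dim \tilde H^{U(m)}_d(C_n(\uf_m)^+)\,s^mt^d=\prod_{i\geq0}\sigma_n(st^{2i},t)\,.
\]
\end{thmintro}

Several of our tools come from elsewhere. The description of $Y_m(X)$ by tensor products goes back to Segal and was developed for representation varieties in \cite{G1}. The passage from cochain algebras to $p$-adic mapping spaces is that of Dwyer, Mandell and Lurie \cite{Dwyer,Mandell,DAG}. Section \ref{sec:weiss} is a linear form of Weiss calculus \cite{Weiss}, and our functor $\Phi_W$ is a variant of the Fourier transform of Malin and Taggart \cite{MT}. The main new ingredient is a Weierstrass preparation theorem for the chains on $\bigsqcup_m BU(m)$.

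\subsection{Organisation of the paper}
Section \ref{sec:model} sets up an algebraic model for the spaces $Y_m(X)$, and Section \ref{sec:bundles} contains what we need about $p$-adic bundles. Theorem \ref{thm:duality} is proved in Section \ref{sec:duality} and Theorem \ref{thm:detect} in Section \ref{sec:detect}. Theorem \ref{thm:ring} and Corollary \ref{cor:spheres} follow in Section \ref{sec:ring}. Appendix \ref{sec:strata} proves Theorem \ref{thm:strata}.

\section{The algebraic model for commuting elements}\label{sec:model}

\subsection{Algebras and their tensors}\label{sec:algebras}
Let $k=\F_p$ and let $\Mod_k$ be the $\infty$-category of chain complexes over $k$. An \emph{algebra} is an $E_\infty$-algebra, and tensor products, limits and colimits are derived \cite{HA}. We write $\pi_*$ for the homology of a complex, so that $\pi_{-i}C^*(P)=H^i(P)$ for a space $P$.

Let $B$ be an algebra and $J$ a finite sequence of elements of even degree in $\pi_*B$. For a $B$-module $M$ let $M/J$ be the iterated cone of the members of $J$. Call $M$ \emph{$J$-torsion} if every element of $\pi_*M$ is annihilated by a power of each member of $J$. We use the following standard facts, see \cite{GM,DG}. The inclusion of the $J$-torsion modules has a right adjoint $\Gamma_JM=\Gamma_JB\otimes_BM$. One has $\Gamma_JM=0$ if and only if $M/J=0$. Every $J$-torsion module is a filtered colimit of objects in the thick subcategory generated by $B/J$. Finally, if $J$ is regular and $B'$ is a $B$-algebra with $\pi_*B'=\pi_*B/(J)$, then $B'\simeq B/J$ as a module.

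For a space $X$ let $X\otimes B$ be the colimit, in algebras, of the constant diagram on $X$ with value $B$. If $X$ is based and $B\to L$ is a map of algebras, put
\[
\cL_X(B;L)=(X\otimes B)\otimes_BL\,.
\]
Unless stated otherwise, $X$ is a finite connected based complex.

\begin{lemma}\label{lem:etale}
Let $B\to Q\to L$ be maps of algebras such that $L\otimes_BQ\to L$ is an equivalence. Then $\cL_X(B;L)\to\cL_X(Q;L)$ is an equivalence.
\end{lemma}
\begin{proof}
Both sides preserve colimits, as functors from based spaces to $L$-algebras. Finite connected based complexes are generated by $S^1$ under finite colimits, so we may take $X=S^1$. In that case
\[
\cL_{S^1}(B;L)=L\otimes_{L\otimes B}L\simeq (L\otimes_BQ)\otimes_{L\otimes Q}L\simeq L\otimes_{L\otimes Q}L=\cL_{S^1}(Q;L)\,.\qedhere
\]
\end{proof}

\subsection{Functors of a vector space}
Let $\cJ$ be the topological category of finite-dimensional Hermitian spaces and isometric embeddings, and let $\cV\simeq\bigsqcup_mBU(m)$ be its underlying groupoid. We give $\cC=\Fun(\cV,\Mod_k)$ the Day convolution product for $\oplus$, and write $N(m)=N(\C^m)$ for $N\in\cC$.

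The reduced chains on a representation sphere will be denoted by $S^V$. This is an invertible complex, with inverse $S^{-V}$. For $W\in\cJ$ the formula
\[
A^W(V)=S^{V\otimes W}
\]
defines an algebra in $\cC$, functorially in $W$. We put $A^{(i)}=A^{\C^i}$ and $A=A^{(0)}$, and let $\cF$ be the $\infty$-category of $A$-modules in $\cC$. For $N\in\cF$, multiplication by $1\in\pi_0A(1)$ is a map $N(m-1)\to N(m)$, whose cone we denote by $N(m,m-1)$. The free modules $\Fr_r$, which corepresent $N\mapsto N(r)$, are compact generators of $\cF$ and satisfy $\Fr_r\otimes_A\Fr_l\simeq\Fr_{r+l}$.

Let $F_X=X\otimes A$, an $A$-algebra by means of the basepoint. Let $Y_V(X)$ be the space of decompositions $V=\bigoplus_xV_x$, and let $Z_{V,W}(X)$ be the space of such decompositions together with a vector in $V_*\otimes W$. The next lemma is essentially known, compare \cite{Segal,G1}.

\begin{lemma}\label{lem:model}
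There are natural multiplicative equivalences
\[
F_X(V)\simeq C_*(Y_V(X))\quad\text{and}\quad (F_X\otimes_AA^W)(V)\simeq\tilde C_*(Z_{V,W}(X)^+)\,.
\]
\end{lemma}
\begin{proof}
The first is the case $W=0$ of the second. Direct sum makes $V\mapsto\tilde C_*(Z_{V,W}(X)^+)$ an $A^W$-algebra, and each point of $X$ gives an algebra map from $A$ to it. This defines the comparison map, for all finite based complexes.

Suppose first that $X$ is a finite set. Then $F_X\otimes_AA^W$ is the Day convolution of $A^W$ with one copy of $A$ for each point other than $*$. Its value at $V$ is the colimit of $S^{V_*\otimes W}$ over the fibre of $\oplus\co\cV^X\to\cV$ at $V$. This fibre is $Y_V(X)$, so the colimit is the chain complex of the Thom space $Z_{V,W}(X)^+$.

In general let $X=|X_\bullet|$ for a finite simplicial set. The map $|Z_{V,W}(X_\bullet)^+|\to Z_{V,W}(X)^+$ is a continuous bijection of compact Hausdorff spaces, and the degeneracies are inclusions of wedge summands. So both sides commute with geometric realisation.
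\end{proof}

\subsection{Euler classes}\label{sec:euler}
For $W\in\cJ$ define
\[
\Lambda_W\co\cC\to\Mod_k\,,\qquad \Lambda_WN=\colim_{V\in\cV}N(V)\otimes S^{-V\otimes W}\,.
\]
This functor is symmetric monoidal, and it is left adjoint to $-\otimes A^W$. The invertible objects of $\Mod_k$ form a $1$-truncated space, and hence so do the symmetric monoidal functors from $\cV$ to that space. As $BU(j)$ is simply-connected, the family of functors $V\mapsto S^{-V\otimes W}$ parametrised by $W\in BU(j)$ has a unique trivialisation which is the identity at $\C^j$. This is the multiplicative Thom isomorphism. We use it to identify the functors $\Lambda_W$, for $W\in BU(j)$, with a single functor $\Lambda_j$. It satisfies
\[
\pi_d\Lambda_jN=\bigoplus_{m\geq0}\pi_{d+2jm}\bigl(N(m)_{hU(m)}\bigr)\,.
\]

Put $B_j=\Lambda_jA$. Then $\Lambda_jF_X=X\otimes B_j$, and $\pi_*B_j$ is the regraded homology of $\bigsqcup_mBU(m)$:
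\[
\pi_*B_j=k[b_0,b_1,b_2,\dots]\,,\qquad |b_i|=2i-2j\,,
\]
where $b_i\in H_{2i}(BU(1))$ is dual to $c_1^i$. The ring $\pi_*\Lambda_jA^{(i)}$ is likewise polynomial on its part with $m=1$, where the map from $\pi_*B_j$ is the cap product with $c_1^i$. Therefore
\begin{equation}\label{eq:quotient}
\pi_*\Lambda_jA^{(i)}=\pi_*B_j/(b_0,\dots,b_{i-1})\,.
\end{equation}

Let $D_j=C^*(BU(j))$, so that $\pi_*D_j=k[c_1,\dots,c_j]$. Write $k_W$ for $k$ regarded as a $D_j$-algebra by evaluation at $W\in BU(j)$. The maps $A\to A^W$ are adjoint to a family of algebra maps $B_j\to k$ parametrised by $BU(j)$, that is, to an algebra map
\[
e\co B_j\to D_j\,.
\]
On homotopy, $e$ is the slant product with the Euler class of the tensor product of the tautological bundles over $BU(m)\times BU(j)$. Taking $m=1$ we find
\begin{equation}\label{eq:e}
e(b(t))=c(t)\,,\quad\text{where}\quad b(t)=\sum_{i\geq0}b_it^i\,,\quad c(t)=t^j+c_1t^{j-1}+\dots+c_j\,.
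\end{equation}

For $i\leq j$ and $U\in BU(i)$, the map $\Lambda_{U\oplus\C^{j-i}}\to\Lambda_U$ is obtained by tensoring with the map $S^{-V\otimes\C^{j-i}}\to k$, which does not depend on $U$. Under the Thom isomorphism it is therefore a constant family, and we obtain a commutative square of algebras
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{B_j\ar[r]^-{e}\ar[d]&D_j\ar[d]\\ B_i\ar[r]^-{e}&D_i}}
\end{equation}
in which the right hand map is induced by $BU(i)\to BU(j)$.

\begin{definition}
For $W$ of dimension $j$ and $N\in\cF$, let $\Phi_WN=\Lambda_jN\otimes_{B_j}k_W$.
\end{definition}

The functor $\Phi_W\co\cF\to\Mod_k$ is symmetric monoidal and is left adjoint to $-\otimes A^W\co\Mod_k\to\cF$. By adjunction it depends contravariantly on $W\in\cJ$. Note that $\Phi_WF_X=\cL_X(B_j;k_W)$.

\begin{lemma}\label{lem:cofibre}
For $i\geq0$ there is a cofibre sequence in $\cF$
\[
\Sigma^{2i}\Fr_1\otimes_AA^{(i)}\to A^{(i)}\to A^{(i+1)}\,.
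\]
\end{lemma}
\begin{proof}
The first map is the $A^{(i)}$-module map classifying the generator of $\pi_{2i}A^{(i)}(1)$. The composite is null because $\pi_{2i}A^{(i+1)}(1)=0$. The functor $\Lambda_0$ turns the first map into multiplication by $b_i$, so by \eqref{eq:quotient} it turns the sequence into a cofibre sequence. This suffices, since homotopy orbits under a connected group detect equivalences of bounded below complexes.
\end{proof}

Tensoring with $F_X$ justifies the description \eqref{eq:cone}.

\begin{lemma}\label{lem:colimit}
For $W=\C^j$ and $N\in\cF$ there is a natural equivalence
\[
\colim_m\Sigma^{-2jm}(N\otimes_AA^W)(m)\simeq\Phi_WN\,,
\]
where the colimit is formed along multiplication by the generator of $\pi_{2j}A^W(1)$. If $N$ is an algebra, it induces a ring isomorphism on homotopy.
\end{lemma}
\begin{proof}
The unit of the adjunction extends to an $A^W$-module map $N\otimes_AA^W\to\Phi_WN\otimes A^W$, which is multiplicative if $N$ is an algebra. This gives a map from the left hand side to the right hand side. Both sides preserve colimits, so we may take $N=\Fr_r$. Then $\Phi_WN=\Sigma^{-2jr}k$, and the $m$-th term of the colimit is $\Sigma^{-2jr}C_*(U(m)/U(m-r))$. The map is an equivalence for $m=r$, hence an isomorphism on the bottom class for $m\geq r$. It remains to note that $U(m)/U(m-r)$ is $2(m-r)$-connected.
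\end{proof}

\section{Vector bundles at a prime}\label{sec:bundles}

\subsection{Mapping spaces}
A space is \emph{$p$-finite} if it has finitely many components, each with finitely many non-zero homotopy groups, all of which are finite $p$-groups. The functor $C^*$ takes homotopy pullback squares of $p$-finite spaces to pushout squares of algebras. This is the convergence of the Eilenberg--Moore spectral sequence \cite{Dwyer}, which applies over each component of the base because a finite $p$-group acts nilpotently on any $\F_p$-vector space; see also \cite{Mandell,DAG}. No connectivity hypothesis is involved.

If $P$ is simply-connected and of finite type, the Postnikov sections of its Bousfield--Kan tower \cite{BK} form a natural tower of simply-connected $p$-finite spaces $P_s$, with limit $P^\wedge_p$ and with $\colim_sC^*(P_s)\simeq C^*(P)$. The set $[X,P^\wedge_p]=\lim_s[X,P_s]$ is profinite, and we put
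\[
H^*_{\mathrm{cts}}(\Map_*(X,P^\wedge_p))=\colim_sH^*(\Map_*(X,P_s))\,.
\]

\begin{proposition}\label{prop:EM}
There are natural equivalences of algebras
\begin{align*}
X\otimes C^*(P)&\simeq\colim_sC^*(\Map(X,P_s))\,,\\
\cL_X(C^*(P);k)&\simeq\colim_sC^*(\Map_*(X,P_s))\,.
\end{align*}
For both algebras, $\pi_0$ is the ring of continuous functions $[X,P^\wedge_p]\to k$.
\end{proposition}
\begin{proof}
The map $X\otimes C^*(P_s)\to C^*(\Map(X,P_s))$ is an equivalence when $X$ is empty or a point, and both sides take pushouts of finite complexes to pushouts. So it is an equivalence for every finite complex. The based mapping space is obtained by one more pullback. Now pass to the colimit. Based and free homotopy classes agree because $P_s$ is simply-connected.
\end{proof}

From now on we fix $j$ and abbreviate
\[
D=D_j\,,\qquad G=X\otimes D\,,\qquad \m=(c_1,\dots,c_j)\,.
\]
The idempotents of $\pi_0G$, and of $\pi_0(G\otimes_Dk_W)$, are the characteristic functions $\epsilon_K$ of the compact open sets $K\subseteq\Vect_j(X)$.

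\subsection{Indecomposable bundles}
The decomposable bundles are the images of finitely many compact sets $\Vect_i(X)\times\Vect_{j-i}(X)$. Hence the indecomposable bundles form an open set. They are distinguished by the following property.

\begin{lemma}\label{lem:torsion}
If $K\subseteq\Vect_j(X)$ is a compact open set of indecomposable bundles, then $\epsilon_KG/c_j$ is $\m$-torsion.
\end{lemma}
\begin{proof}
Let $1\leq i<j$, and write $c'$ and $c''$ for the Chern classes of the two factors of $BU(i)\times BU(j-i)$. Direct sum and restriction to the first factor give maps
\[
D\longrightarrow Q'=(D_i\otimes D_{j-i})[(c_i')^{-1}]\longrightarrow L'=D_i[(c'_i)^{-1}]\,.
\]
As a $D$-module, $L'\simeq D[c_i^{-1}]/(c_j,\dots,c_{i+1})$. In $\pi_*Q'$ we have $c(t)=c'(t)c''(t)$, and $c'(0)=c'_i$ is a unit. So $c_j,\dots,c_{i+1}$ arise from $c''_{j-i},\dots,c''_1$ by an invertible triangular substitution. They form a regular sequence with quotient $\pi_*L'$, in which $c_i=c'_i$ is already invertible. Thus $L'\otimes_DQ'\simeq L'$, and Lemma \ref{lem:etale} gives
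\[
G\otimes_DL'\simeq(X\otimes Q')\otimes_{Q'}L'\,.
\]
By Proposition \ref{prop:EM} and the hypothesis on $K$, the image of $\epsilon_K$ in $X\otimes(D_i\otimes D_{j-i})$ is zero. Writing $M=\epsilon_KG/c_j$, we conclude that
\[
M[c_i^{-1}]/(c_{j-1},\dots,c_{i+1})=0\qquad\text{for }1\leq i<j\,.
\]
By descending induction on $i$ we may assume that $M$ is $(c_{j-1},\dots,c_{i+1})$-torsion. Then so is $M[c_i^{-1}]$, which must therefore vanish. Hence $M$ is $c_i$-torsion for all $i<j$, and it is evidently $c_j$-torsion.
\end{proof}

\subsection{Bundles over tori}
Let $q\co T^n\to S^n$ collapse the $(n-1)$-skeleton of the product cell structure.

\begin{lemma}\label{lem:tori}\
\begin{enumerate}[\rm(i)]
\item If $P$ is simply-connected, then $q^*\co\pi_n(P)\to[T^n,P]$ is a bijection onto the fixed points of $SL_n(\Z)$.
\item If $n\geq5$ and $0\neq\alpha\in\pi_n(BU(2)^\wedge_p)$, then $q^*\alpha$ is indecomposable.
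\end{enumerate}
\end{lemma}
\begin{proof}
(i) The suspension of the attaching map of the top cell of $T^n$ is null, so $q^*$ is injective by the Puppe sequence. Its image is fixed, since all maps $T^n\to S^n$ of degree one are homotopic.

Conversely, let $f$ be fixed, and suppose that it is null on the $(r-1)$-skeleton, where $0<r<n$. A null-homotopy gives an obstruction class $o=\sum_a o_ax_a\in H^r(T^n;\pi_r(P))$. Here $a$ runs over the $r$-element subsets of $\{1,\dots,n\}$ and $x_a$ is the corresponding product of the generators $x_i\in H^1(T^n;\Z)$. The restriction of $f$ to the coordinate torus $T^a$ is $q^*o_a$. By the injectivity just proved, $o$ depends only on $f$, and hence it is fixed by $SL_n(\Z)$. Given $a$, choose $i\in a$ and $l\notin a$. The transvection $x_i\mapsto x_i+x_l$ changes the coefficient indexed by $(a\setminus\{i\})\cup\{l\}$ by $\pm o_a$. Thus $o=0$. By induction $f$ is null on the $(n-1)$-skeleton, and so it factors through $q$.

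(ii) The Chern classes of $q^*\alpha$ in $H^*(T^n;\Z_p)$ vanish. If it is decomposable, then it has the form $\lambda\oplus\lambda^{-1}$ with $c_1(\lambda)^2=0$. By the normal form for alternating forms over $\Z_p$, the class $c_1(\lambda)$ is a product of two classes of degree one. Therefore $q^*\alpha$ factors through the $p$-completion of the map $T^2\to BU(2)$ classifying $\lambda_0\oplus\lambda_0^{-1}$, where $\lambda_0$ has degree one. That map is null, which contradicts (i).
\end{proof}

\section{The duality}\label{sec:duality}

\subsection{Sketch of idea}
The ring $\pi_*B_j$ is the ring of functions on the space of power series $b(t)$, and $\pi_*D$ is the ring of functions on the space of monic polynomials of degree $j$. By the Weierstrass preparation theorem, a power series infinitesimally close to $t^j$ is uniquely the product of a unit and such a polynomial. We lift this product decomposition to $E_\infty$-algebras. By Lemma \ref{lem:etale} it persists after tensoring with $X$. The units then contribute $\Omega^\infty(ku\wedge X)$, and the polynomials contribute the space of maps from $X$ to $BU(j)^\wedge_p$.

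\subsection{The preparation theorem}
Write $u_i$ instead of $b_i$ for the generators of $\pi_*B_0$, and put
\[
L=B_0[u_0^{-1}]\,,\qquad Q=L\otimes D\,.
\]
The algebra $L$ is connective, with $\pi_0L=k[u_0^{\pm1}]$, and $\cV\to *$ induces an augmentation $L\to k$. The diagonal of $\cV$ induces an algebra map $B_j\to B_0\otimes B_j$ which sends $b(t)$ to $u(t)\otimes b(t)$. Composing with $e$ we obtain
\[
\omega\co B_j\to Q\,,\qquad \omega(b(t))=u(t)c(t)\,.
\]
The composite of $\omega$ with $Q\to k\otimes D$ is $e$. Its composite with $Q\to L\otimes k_W=L$ is induced by the maps $S^{-V\otimes W}\to k$. In other words, it is the map $\Lambda_WA\to\Lambda_WA^W=B_0\to L$.

\begin{lemma}\label{lem:weierstrass}
For every $W\in BU(j)$, the maps $B_j\to Q\to L\otimes k_W=L$ induce an equivalence $L\otimes_{B_j}Q\simeq L$.
\end{lemma}
\begin{proof}
The map $B_j\to L$ sends $b(t)$ to $t^ju(t)$, so that $L\simeq B_j[b_j^{-1}]/(b_0,\dots,b_{j-1})$ as a module. For $i<j$ we have
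\[
\omega(b_i)=u_0c_{j-i}+u_1c_{j-i+1}+\dots+u_ic_j\,.
\]
As $u_0$ is a unit, these elements form a regular sequence in $\pi_*Q$ which generates $\m$. Modulo $\m$ the element $\omega(b_j)$ is the unit $u_0$. Hence $\pi_*(L\otimes_{B_j}Q)=\pi_*Q/\m=\pi_*L$.
\end{proof}

\begin{theorem}\label{thm:preparation}
The map $\omega$ induces equivalences of algebras, natural in $X$ and in $W\in BU(j)$,
\begin{align}
\cL_X(B_j;L)&\simeq(X\otimes L)\otimes(G\otimes_Dk_W)\,,\label{eq:prep1}\\
\Phi_WF_X&\simeq\cL_X(L;k)\otimes(G\otimes_Dk_W)\,.\label{eq:prep2}
\end{align}
\end{theorem}
\begin{proof}
Lemmas \ref{lem:etale} and \ref{lem:weierstrass} give $\cL_X(B_j;L)\simeq\cL_X(Q;L)$. Since $X\otimes Q=(X\otimes L)\otimes G$, this is \eqref{eq:prep1}. Base change along $L\to k$ gives \eqref{eq:prep2}.
\end{proof}

Let $r_W\co\Phi_WF_X\to G\otimes_Dk_W$ be the map induced by $e$. Under \eqref{eq:prep2} it corresponds to the augmentation of the first factor. The unit of the first factor gives an algebra section $s_W$ of $r_W$, which is natural in $W\in BU(j)$.

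\begin{corollary}\label{cor:idempotents}
The idempotents in $\pi_0$ of either algebra in Theorem \ref{thm:preparation} are exactly the elements $1\otimes\epsilon_K$. If $W'\subseteq W$ has dimension $i$, then $\Phi_WF_X\to\Phi_{W'}F_X$ sends $s_W(\epsilon_K)$ to $s_{W'}(\epsilon_{K'})$, where
\[
K'=\{\xi'\in\Vect_i(X)\mid\xi'\oplus\C^{j-i}\in K\}\,.
\]
\end{corollary}
\begin{proof}
In each case the first factor is connective, with $\pi_0$ equal to $k[u_0^{\pm1}]$ or $k$ because $X$ is connected. So $\pi_0$ of the tensor product is a commutative ring $\bigoplus_{a\geq0}\pi_a\otimes\pi_{-a}$ graded by $a$. Its idempotents lie in the part with $a=0$, which is the ring of locally constant functions from $\Vect_j(X)$ to an integral domain. This proves the first claim. It follows that the second may be checked after applying $r_{W'}$, where it is a consequence of \eqref{eq:square}.
\end{proof}

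\subsection{Proof of Theorem \ref{thm:duality}}
By Lemmas \ref{lem:model} and \ref{lem:colimit}, the left hand side of the theorem is $\pi_*\Phi_{\C^j}F_X$. The case $j=0$ of \eqref{eq:prep2} and Segal's theorem \cite{Segal} give
\[
\pi_*\cL_X(L;k)\cong\pi_*\Phi_0F_X\cong\colim_mH_*(Y_m(X))\cong H_*(\Omega^\infty(ku\wedge X))\,.
\]
The theorem now follows from \eqref{eq:prep2} and Proposition \ref{prop:EM}.\qed

\begin{example}
For $X=S^1$ we have $Y_m(X)=U(m)$, and the ring in Theorem \ref{thm:duality} is $H_*(U)\otimes H^{-*}(U(j))$. It is exterior on one generator in each odd degree greater than $-2j$. For $X=S^n$ with $n\geq3$ and $j=2$, the second factor is the continuous cohomology of all the components of $\Omega^{n-1}(S^3)^\wedge_p$.
\end{example}

\section{Detecting bundles in ordinary homology}\label{sec:detect}

Let $j\geq1$. Theorem \ref{thm:duality} represents each function $\epsilon_K$ by a homology class of $Z_{m,j}(X)^+$. In this section we show that, for indecomposable bundles, it can be represented on the pair $(Y_m(X),Y_{m-1}(X))$.

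\subsection{The relative Euler class}
Take $W=\C^j$. The complex $A^W(m,m-1)$ is $\Sigma^{2jm}k\oplus\Sigma^{2j(m-1)+1}k$, and so it has a unique retraction onto $A^W(m)=\Sigma^{2jm}k$, up to homotopy. Together with the unit $N\to\Phi_WN\otimes A^W$, this gives a homomorphism
\[
\rho_m\co\pi_{2jm}N(m,m-1)\to\pi_0\Phi_WN
\]
which is natural in $N\in\cF$.

\begin{definition}\label{def:theta}
For $\xi\in\Vect_j(X)$ let $\theta_m(\xi)\in H^{2jm}(Y_m(X),Y_{m-1}(X))$ be the class whose value on $a\in\pi_{2jm}F_X(m,m-1)$ is the value of the function $r_W\rho_m(a)$ at $\xi$.
\end{definition}

Suppose that $\xi$ is an ordinary vector bundle with $\xi_*=W$. The composite of $r_W$ with evaluation at $\xi$ is adjoint to an $A$-algebra map $F_X\to A^W$, and $\theta_m(\xi)$ is the induced map on cones. The underlying algebra map corresponds to the map $X\otimes B_j\to k$ whose restriction to $x\in X$ is the Euler class of $V\mapsto V\otimes\xi_x$. The construction $\xi^\sharp$ is additive for direct sums, so its Euler class is also an algebra map $X\otimes B_j\to k$, and it restricts to the same family over $X$. By the universal property of $X\otimes B_j$ the two agree. Thus $F_X(m)\to A^W(m)$ is the Euler class of $\xi^\sharp$. Its compatibility with stabilisation is given by the trivial summand $\xi_*$ over $Y_{m-1}(X)$, and $\theta_m(\xi)$ is the relative Euler class of the introduction.

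\subsection{Compact functors}\label{sec:weiss}
We give direct proofs of the facts from Weiss calculus that we need; compare \cite{Weiss,MT}.

\begin{lemma}\label{lem:fourier}\
\begin{enumerate}[\rm(i)]
\item The compact objects of $\cF$ form the thick subcategory generated by the objects $A^{(i)}$, $i\geq0$.
\item For $U,W\in\cJ$, the map $\Phi_WA^U\to C^*(\cJ(U,W))$ adjoint to the family of maps $A^U\to A^W$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:cofibre} and induction, each $A^{(i)}$ is compact. By the same lemma, the thick subcategory they generate is closed under $\Fr_1\otimes_A-$. It contains $A=\Fr_0$, hence every $\Fr_r$.

(ii) Let $\dim U=i$ and $\dim W=l$. If $i>l$, then $b_l$ is zero in $\Lambda_lA^U$ and one in $k_W$, so both sides vanish. If $i\leq l$, then letting $W$ vary gives a map of $D_l$-algebras
\[
\Lambda_lA^U\otimes_{B_l}D_l\to C^*(\cJ(U,\C^l)_{hU(l)})=C^*(BU(l-i))\,.
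\]
By \eqref{eq:quotient} and \eqref{eq:e}, both sides have homotopy $\pi_*D_l/(c_l,\dots,c_{l-i+1})$. So this map is an equivalence. Now apply $-\otimes_{D_l}k_W$ and the Eilenberg--Moore theorem.
\end{proof}

Let $\cT_{>j}$, $\cT_j$, $\cT_{<j}$ and $\cT_{\leq j}$ be the thick subcategories generated by the $A^{(i)}$ with $i$ in the indicated range. By (ii) and adjunction, the complex of maps $A^{(i)}\to A^{(l)}$ is acyclic for $i>l$. These subcategories therefore give semi-orthogonal decompositions. That is, every compact $N$ has cofibre sequences
\begin{equation}\label{eq:tower}
N_{>j}\to N\to N_{\leq j}\qquad\text{and}\qquad N_j\to N_{\leq j}\to N_{<j}
\end{equation}
whose terms lie in the corresponding subcategories.

Let $\cE=\Fun(BU(j),\Mod_k)$. The functors $\Phi_W$ assemble to a functor $\Phi\co\cF\to\cE$ with right adjoint
\[
\Psi\Theta=\lim_{W\in BU(j)}\Theta_W\otimes A^W\,.
\]
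There is a lax monoidal transformation $\Phi\to\Phi'$, where
\[
\Phi'_WN=\lim_{W'\subsetneq W}\Phi_{W'}N
\]
is the limit over the topological poset of proper subspaces of $W$. In the Bousfield--Kan formula for this limit only strict flags contribute. They have bounded length and form compact manifolds. So $\Phi'_WN$ has a finite filtration whose layers are complexes of sections of local systems $\Phi_{W'}N$ over flag manifolds. It follows that $\Phi'$ preserves filtered colimits.

\begin{lemma}\label{lem:layers}\
\begin{enumerate}[\rm(i)]
\item If $N\in\cT_{>j}$, then $\Phi N=\Phi'N=0$, and there is a constant $d_0$ such that $\pi_dN(m)=0$ whenever $d<2(j+1)m-d_0$.
\item If $N\in\cT_j$, then $\Phi'N=0$ and the unit $N\to\Psi\Phi N$ is an equivalence.
\item If $N\in\cT_{<j}$, then $\Phi N\to\Phi'N$ is an equivalence.
\end{enumerate}
Consequently, for compact $N$ we have $\Phi N\simeq\Phi N_{\leq j}$, and the fibre of $\Phi N\to\Phi'N$ is $\Phi N_j$.
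\end{lemma}
\begin{proof}
Each property defines a thick subcategory, so we may take $N=A^U$ and use Lemma \ref{lem:fourier}(ii). The vanishing statements are then immediate. If $\dim U=j$, then $\Psi\Phi A^U$ is the limit of $A^W$ over the contractible space of pairs $(W,U\cong W)$, which is $A^U$. If $\dim U<j$, then the representable functor $\cJ(U,-)$ is left Kan extended from the spaces of dimension less than $j$. So $\colim_{W'\subsetneq W}\cJ(U,W')\simeq\cJ(U,W)$, which gives (iii). The last assertion follows from \eqref{eq:tower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:detect}}
Choose disjoint compact open neighbourhoods of $\xi_1,\dots,\xi_r$ consisting of non-trivial indecomposable bundles. Applied to each of them, the next theorem gives homology classes dual to $\theta_m(\xi_1),\dots,\theta_m(\xi_r)$, and so it implies Theorem \ref{thm:detect}.

\begin{theorem}\label{thm:lift}
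Let $K\subseteq\Vect_j(X)$ be a compact open set of non-trivial indecomposable bundles. For all sufficiently large $m$ there is a class $a_m\in H_{2jm}(Y_m(X),Y_{m-1}(X))$ such that
\[
\langle\theta_m(\xi),a_m\rangle=\epsilon_K(\xi)\qquad\text{for all }\xi\in\Vect_j(X)\,.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: a finite approximation to $\epsilon_KG$.} By Lemma \ref{lem:torsion}, the map $(\Gamma_\m\epsilon_KG)/c_j\to\epsilon_KG/c_j$ is an equivalence. The module $\Gamma_\m\epsilon_KG$ is a filtered colimit of objects in the thick subcategory generated by $k\simeq D/\m$. Hence there are such an object $M$, a $D$-module map $g\co M\to\epsilon_KG$, and an element $y\in\pi_0(M/c_j)$ which maps to the class of $\epsilon_K$.

Define $\Theta\in\cE$ by $\Theta_W=M\otimes_Dk_W$. This object is compact. Indeed, by the Eilenberg--Moore theorem $k\otimes_Dk_W\simeq C^*(\cJ(\C^j,W))$, and by Poincar\'e duality for $U(j)$ this is a shift of the free object $C_*(\cJ(\C^j,W))$. Let $\phi\co\Theta\to\Phi F_X$ be given by
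\[
M\otimes_Dk_W\xrightarrow{\ g\ }G\otimes_Dk_W\xrightarrow{\ s_W\ }\Phi_WF_X\,.
\]

\emph{Step 2: the composite $\Theta\to\Phi F_X\to\Phi'F_X$ is null.} The second map is a map of algebras in $\cE$, and $\phi$ factors through the summand defined by the idempotent $s(\epsilon_K)$. No bundle in $K$ has a trivial summand of positive rank. By Corollary \ref{cor:idempotents}, this idempotent therefore maps to zero in $\Phi_{W'}F_X$ for every $W'\subsetneq W$. The summand it defines in $\Phi'F_X$ is thus a limit of zero objects.

\emph{Step 3: passage to a compact functor.} Write $F_X$ as a filtered colimit of compact objects of $\cF$. Since $\Theta$ is compact and both $\Phi$ and $\Phi'$ preserve filtered colimits, there are a compact $N$, a map $N\to F_X$, and a lift $\phi_N\co\Theta\to\Phi N$ of $\phi$ which becomes null in $\Phi'N$. By Lemma \ref{lem:layers}, $\phi_N$ lifts further to a map $\phi_j\co\Theta\to\Phi N_j$. We obtain
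\[
\psi\co\Psi\Theta\xrightarrow{\ \Psi\phi_j\ }\Psi\Phi N_j\simeq N_j\longrightarrow N_{\leq j}\,.
\]
By construction, $\psi$ followed by the unit $N_{\leq j}\to\Phi_WN\otimes A^W$ equals the projection $\Psi\Theta\to\Theta_W\otimes A^W$ followed by $\phi_N$.

\emph{Step 4: the classes.} Under the Thom isomorphism, the map $A^W(m-1)\to A^W(m)$ of local systems over $BU(j)$ is multiplication by $c_j$. So for each $m\geq1$ there is a canonical map
\[
\Sigma^{2jm}M/c_j\to(\Psi\Theta)(m,m-1)\,.
\]
Let $y_m\in\pi_{2jm}N_{\leq j}(m,m-1)$ be the image of $y$ under this map and $\psi$. Take $W=\C^j$, and let $\bar y\in\pi_0\Theta_W$ be the image of $y$ under the map induced by $D/c_j\to k_W$. The last sentence of Step 3 gives $\rho_m(y_m)=\phi_N(\bar y)$, and the choice of $y$ gives $\phi(\bar y)=s_W(\epsilon_K)$.

By Lemma \ref{lem:layers}(i), the group $\pi_{2jm-1}N_{>j}(m,m-1)$ vanishes for all large $m$. For these $m$ the class $y_m$ lifts to $\pi_{2jm}N(m,m-1)$. Let $a_m$ be the image of a lift in $\pi_{2jm}F_X(m,m-1)$. By naturality $\rho_m(a_m)=s_W(\epsilon_K)$, and therefore $r_W\rho_m(a_m)=\epsilon_K$.
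\end{proof}

\section{The Pontryagin ring and homotopy groups of spheres}\label{sec:ring}

\subsection{Proof of Theorem \ref{thm:ring}}
By Lemma \ref{lem:cofibre}, the algebra $\Lambda_0(F_X\otimes_AA^{(1)})$ is the cone of multiplication by $b_0$ on $\Lambda_0F_X=\bigoplus_mC_*(Y_m(X)_{hU(m)})$. Its homotopy ring is $\cR(X)$. Concretely, the product is induced by block sum on the spaces $Z_{m,1}(X)^+$. Put
\[
\bar B=(\Lambda_jA^{(1)})[b_j^{-1}]\,,\qquad R=(X\otimes B_j)\otimes_{B_j}\bar B\,,\qquad J=(b_1,\dots,b_{j-1})\,.
\]
Then $\pi_*R$ is $\cR(X)[b_j^{-1}]$, with bidegree $(m,d)$ placed in degree $d-2jm$. The commutative ring $\pi_0R$ is graded by $m\in\Z$, and the idempotents of a $\Z$-graded commutative ring have degree zero. Thus $\cI_j(X)$ is the set of idempotents $\epsilon\in\pi_0R$ for which $\epsilon R$ is $J$-torsion.

Take $W=\C^j$. The map $A^{(1)}\to A^{(j)}$ induces a map of $B_j$-algebras $\bar B\to L$, and $L\simeq\bar B/J$ as a module. We obtain an algebra map
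\[
R\to R\otimes_{\bar B}L=\cL_X(B_j;L)\,,
\]
whose target is $R/J$ as a module. By Corollary \ref{cor:idempotents} it sends each $\epsilon\in\cI_j(X)$ to $1\otimes\epsilon_K$ for a compact open set $K=K(\epsilon)\subseteq\Vect_j(X)$. This is a natural homomorphism of Boolean rings. It is injective, because a $J$-torsion module $\epsilon R$ with $\epsilon R/J=0$ is zero. It remains to find its image.

Suppose that $\epsilon\in\cI_j(X)$ and $\xi=\xi'\oplus\xi''$, where $\xi'$ has rank $i$ with $1\leq i<j$. Let $\gamma$ be the tautological line bundle over $BU(1)$, and let $E=C^*(BU(1))$, with $\pi_*E=k[x]$. The family of bundles $(\gamma\otimes\xi')\oplus\xi''$ defines an algebra map $G\to E$. Under the composite $X\otimes B_j\to G\to E$, the series $b(t)$ goes to $(t+x)^it^{j-i}$. Hence $b_0\mapsto0$, $b_j\mapsto1$ and $b_{j-i}\mapsto x^i$. The homotopy of $E\otimes_{B_j}\bar B\simeq E/b_0$ is therefore a free $k[x]$-module, on which $b_{j-i}$ acts injectively. So $\epsilon$ maps to zero in $E\otimes_{B_j}\bar B$. On the other hand, the augmentations $E\to k$ and $\bar B\to L\to k$ define a map $E\otimes_{B_j}\bar B\to k$ under which $\epsilon$ goes to $\epsilon_K(\xi)$. We conclude that $\xi\notin K(\epsilon)$.

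Conversely, let $K$ be a compact open set of indecomposable bundles. Consider the algebra map induced by $\omega$,
\[
R\to R'=(X\otimes Q)\otimes_{B_j}\bar B\,.
\]
By Lemma \ref{lem:weierstrass} we have $R'\otimes_{\bar B}L\simeq\cL_X(Q;L)$. So \eqref{eq:prep1} says that $R/J\to R'/J$ is an equivalence, and hence $\Gamma_JR\simeq\Gamma_JR'$. Since $\omega(b_0)=u_0c_j$, the module $\epsilon_KR'$ is a localisation of $(X\otimes L)\otimes(\epsilon_KG/c_j)$. It is $\m$-torsion by Lemma \ref{lem:torsion}, and therefore $J$-torsion, because $\omega(J)\subseteq\m$. It follows that the inclusion $\epsilon_KR'\to R'$ lifts to an $R$-module map
\[
\tau\co\epsilon_KR'\to\Gamma_JR'\simeq\Gamma_JR\to R\,.
\]
The element $\epsilon=\tau(\epsilon_K)$ is annihilated by a power of $J$ and maps to $\epsilon_K$ in $\pi_0R'$. Moreover $\epsilon^2=\tau(\epsilon\cdot\epsilon_K)=\tau(\epsilon_K)=\epsilon$. Thus $\epsilon\in\cI_j(X)$ and $K(\epsilon)=K$.\qed

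\subsection{Proof of Corollary \ref{cor:spheres}}
For $n\geq5$ the group $\pi_n(BU(2))\cong\pi_{n-1}(S^3)$ is finite, so its $p$-primary part $\pi$ maps isomorphically to $\pi_n(BU(2)^\wedge_p)$. For $\alpha\in\pi$ let $\xi_\alpha=q^*\alpha$ be the corresponding bundle over $T^n$. By Lemma \ref{lem:tori}, the bundles $\xi_\alpha$ with $\alpha\neq0$ are distinct, and they are precisely the indecomposable elements of $\Vect_2(T^n)$ fixed by $SL_n(\Z)$.

(i) Each $\xi_\alpha$ is stably trivial, because $\pi_n(BU)$ is torsion-free. The construction $\xi\mapsto\xi^\sharp$ preserves direct sums and trivial bundles. Hence $\xi_\alpha^\sharp$ is stably trivial, and its Euler class, being a Chern class, vanishes. So $\theta_{m+1}(\xi_\alpha)$ lies in the kernel of
\[
H^{4m+4}(Y_{m+1}(T^n),Y_m(T^n))\to H^{4m+4}(Y_{m+1}(T^n))\,.
\]
The connecting homomorphism identifies this kernel with the cokernel in the statement. Now apply Theorem \ref{thm:detect}.

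(ii) By Theorem \ref{thm:ring} and Stone duality, the non-zero homomorphisms $\cI_2(T^n)\to\F_2$ correspond $SL_n(\Z)$-equivariantly to the indecomposable elements of $\Vect_2(T^n)$. The invariant ones thus correspond to $\pi\setminus\{0\}$, and we let the zero homomorphism correspond to $0$.\qed

\appendix
\section{Equivariant homology of commuting varieties}\label{sec:strata}

Here we prove Theorem \ref{thm:strata}. We show that a reduced form of the Hochschild homology spectral sequence of \cite{G1,G2} degenerates for every sphere.

For a finite based complex $X$ let $\bar Y_m(X)$ be the quotient of $Y_m(X)$ by the subspace where $V_*\neq0$. For $X=S^n=(\R^n)^+$ the spectral theorem gives a $U(m)$-equivariant homeomorphism $\bar Y_m(S^n)\cong C_n(\uf_m)^+$. If $X=|X_\bullet|$, then as in Lemma \ref{lem:model} the space $\bar Y_m(X)$ is the realisation of the simplicial space $\bar Y_m(X_q)=Y_m(X_q\setminus *)_+$. The skeletal filtration gives a first quadrant spectral sequence
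\[
E^1_{q,*}(X)=\Sym\bigl(\tilde k[X_q]\otimes H_*(BU(1))\bigr)\Longrightarrow\bigoplus_{m\geq0}\tilde H^{U(m)}_*(\bar Y_m(X))\,.
\]
Here $\tilde k[X_q]=k[X_q]/k[*]$, and $\Sym$ is the ordinary symmetric algebra. The differentials preserve the \emph{weight} $m$.

Splitting $H_*(BU(1))$ according to its basis $b_0,b_1,\dots$ and using $\Sym^m(\tilde k[X_q])=\tilde k[X_q^{\wedge m}/\Sigma_m]$, we find
\[
E^2(X)=\bigotimes_{i\geq0}H^{(i)}\,,\qquad H^{(i)}=\bigoplus_{m\geq0}\tilde H_*(X^{\wedge m}/\Sigma_m)\,,
\]
where the part of $H^{(i)}$ of weight $m$ has internal degree $2im$. For $X=S^n$ the Poincar\'e series of $E^2$ is the right hand side of Theorem \ref{thm:strata}. The theorem therefore follows from the next proposition.

\begin{proposition}
For $X=S^n$ with $n\geq1$, the spectral sequence degenerates at $E^2$.
\end{proposition}
\begin{proof}
We use two additional structures. First, block sum induces pairings $E^r(X)\otimes E^r(X')\to E^r(X\vee X')$, which are isomorphisms for $r\geq2$. From $E^2$ onwards the spectral sequence is invariant under weak equivalences of finite simplicial sets. So the fold and pinch maps of $S^n$ give $E^r(S^n)$ a product and a counital coproduct for which $d^r$ is a derivation and a coderivation. On $E^2$ both respect the tensor decomposition above. In particular, the primitives of $E^2$ are the direct sum of the primitives of the factors $H^{(i)}$.

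Second, the cap product with $c_m\in H^{2m}(BU(m))$ in weight $m$ defines an operator $\kappa$ which commutes with all differentials. On $E^1$ it is the ring endomorphism induced by $b_i\mapsto b_{i-1}$ and $b_0\mapsto0$. So $\kappa$ maps $H^{(i)}$ isomorphically to $H^{(i-1)}$ for $i>0$, and it annihilates the part of $H^{(0)}$ of positive weight.

Suppose that $d^r$, with $r\geq2$, is the first non-zero differential, and let $m$ be the least weight in which it is non-zero. As $d^r$ is a derivation, it vanishes on the decomposables of weight $m$. Hence $d^rz\neq0$ for some $i$ and some $z\in H^{(i)}$ of weight $m$. As $d^r$ is a coderivation, $d^rz$ is primitive. Its internal degree is $2im+r-1$, so it lies in $H^{(l)}$ for some $l>i$. But then $\kappa^ld^rz\neq0$, whereas $d^r\kappa^lz=0$. This is a contradiction.
\end{proof}

\begin{example}
For $p=2$ and $n=3$ one has $\sigma_3(s,t)=\prod_{l\geq0}(1-s^{2^l}t^{2^{l+1}+1})^{-1}$. The reduced $U(m)$-equivariant mod-$2$ Poincar\'e series of $C_3(\uf_m)^+$ is therefore the coefficient of $s^m$ in
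\[
\prod_{i\geq1}\prod_{l\geq0}\frac{1}{1-s^{2^l}t^{2^{l+1}i+1}}\,.
\]
\end{example}

\end{document}
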